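\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\Z{{\mathbb Z}}
\def\re{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Eu{{\mathbb E}}
\def\Hy{{\mathbb H}}
\def\M{{\widetilde{M}}}
\def\h{{\rm h}_{\rm top}(g)}
\def\Nil{{\rm Nil}}

\begin{document}

\title[Disjoint supports and entropy]{Disjoint supports and the entropy of compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Paternain and Petean which solves the minimal entropy problem for compact complex surfaces of Kodaira dimension at most one. It rests on the following observation: if the universal covering of a closed manifold has three cohomology classes with disjoint supports which are dual to three spheres, then every smooth metric has positive topological entropy. This is proved by writing down exponentially many cycles of short loops together with a dual family of cocycles. It replaces Gromov's theorem on the length of cycles in loop spaces and all of the rational homotopy theory and Hochschild homology in the earlier proofs. It also gives the obstruction of Paternain and Petean for connected sums, in all dimensions.
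\end{abstract}

\maketitle

\section{Introduction}

The {\it minimal entropy} ${\bf h}(M)$ of a closed connected manifold $M$ is the greatest lower bound of the topological entropies $\h$ of the geodesic flows of its metrics of unit volume. (All metrics in this article are $C^\infty$.) When the bound is attained, one says that the {\it minimal entropy problem can be solved} for $M$. G. P. Paternain and J. Petean settled this problem in \cite[Theorems E and F]{PP2} for compact complex surfaces of Kodaira dimension $\kappa\leq 1$. Our purpose is to give a simpler proof of their result, which is Theorem D below.

The difficult part is to show that most surfaces carry no metric with $\h=0$. By Morse theory and Ma\~n\'e's formula, it is enough to find a number of independent cycles of loops of length at most $T$ which is exponential in $T$. The known proofs do this in two stages. They first show that the loop space homology of some simply connected piece of the universal covering $\M$ grows exponentially with the {\it degree}. They then pass from degree to {\it length} by extending a theorem of M. Gromov \cite{G}. In \cite{PP2} the first stage needs separate retractions for blow-ups, for elliptic surfaces and for surfaces with a global spherical shell, as well as the work of P. Lambrechts \cite{La} through Hochschild homology. The sequel \cite{PP3} contains the simplest earlier argument we know. It treats all infinite fundamental groups at once, using a version of Gromov's theorem for finite complexes, the rational homotopy type of $\M$, and results of B. Eckmann \cite{E} on amenable groups. For finite fundamental groups both papers depend on the dichotomy between rationally elliptic and rationally hyperbolic spaces and on an inequality of J. B. Friedlander and S. Halperin \cite{FH}.

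We will avoid both stages by exhibiting the cycles. For a map $f:S^q\to \M$ and a (possibly relative) cohomology class $u$ of degree $q$, let $\langle u,f\rangle$ be the value of $u$ on $f_*[S^q]$.

\medskip

\noindent {\bf Theorem A.} {\it Let $M$ be a closed manifold, $\F$ a field and $q\geq 2$. Suppose there are pairwise disjoint closed sets $A_1,A_2,A_3\subset\M$, classes $u_i\in H^q(\M,\M-A_i;\F)$ and maps $f_i:S^q\to\M$ such that $\langle u_i,f_j\rangle=\delta_{ij}$. Then $\h>0$ for every metric $g$ on $M$.}

\medskip

Here is the idea. Sweep out each of the three spheres by loops. A word of length $k$ in the letters $1,2,3$ gives, by concatenation, a cycle of loops whose length is visibly $O(k)$. If adjacent letters are different, the word also gives a cocycle, which counts passages of a loop through the corresponding sets $A_i$ in the prescribed order. These $3\cdot 2^{k-1}$ cycles and cocycles turn out to be dual to each other.

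Both constructions have a history. The cycles are Pontryagin products. The subadditivity of length under such products was used to count geodesics by U. Frauenfelder and F. Schlenk \cite{FS}, and its Floer-theoretic analogue was used to obtain positive entropy by M. Alves and M. Meiwes \cite{AM}. The cocycles are K.-T. Chen's iterated integrals \cite{C} written in singular cohomology; see D. Sinha and B. Walter \cite{SW} for related counts with submanifolds. Our contribution is the remark that with three disjoint supports no correction terms arise, and that this case suffices for the next two results.

\medskip

\noindent {\bf Theorem B.} {\it Let $M$ be a closed $4$-manifold which has a metric with $\h=0$. If $\pi_1(M)$ is finite, then $b_2(\M)\leq 2$. If $\pi_1(M)$ is infinite, then $\chi(M)\leq 0$.}

\medskip

\noindent {\bf Theorem C.} {\it Let $X_1$ and $X_2$ be closed manifolds of dimension $n\geq 3$ with $|\pi_1(X_1)|\geq 3$. If $X_2$ is not a homotopy sphere, then $\h>0$ for every metric $g$ on $X_1\# X_2$.}

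\medskip

These two statements are due to Paternain and Petean, and only the proofs are new. The two halves of Theorem B are in \cite{PP1} and \cite{PP3}, the latter with the sharper conclusion $\chi(M)=0$. Theorem C is \cite[Theorem D]{PP2}. We do not need it for surfaces, but it follows from Theorem A in a few lines.

A manifold has a {\it geometric structure modelled on} a simply connected homogeneous Riemannian manifold $X$ if it has a metric whose universal covering is $X$. A {\it ruled surface} is a holomorphic $\C P^1$-bundle over a curve. {\it Kodaira surfaces} may be primary or secondary, the latter being finite free quotients of the former.

\medskip

\noindent {\bf Theorem D} (Paternain and Petean){\bf .} {\it Let $S$ be a compact complex surface with $\kappa\leq 1$. If $S$ is of class {\rm VII}, assume that its minimal model has $b_2=0$ or contains a global spherical shell. Then ${\bf h}(S)=0$, and the conditions below are equivalent.
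\begin{enumerate}
\item The infimum ${\bf h}(S)$ is attained.
\item Some metric on $S$ has $\h=0$.
\item In the K\"ahler case, $S$ has a geometric structure modelled on $\C P^2$, $S^2\times S^2$, $S^2\times\Eu^2$ or $\Eu^4$, or is diffeomorphic to $\C P^2\#\overline{\C P^2}$. In the non-K\"ahler case, $S$ has a geometric structure modelled on $S^3\times\Eu^1$ or $\Nil^3\times\Eu^1$.
\item $\kappa$ is $-\infty$ or $0$. In the K\"ahler case, $S$ is diffeomorphic to $\C P^2$, a ruled surface of genus $0$ or $1$, a complex torus or a hyperelliptic surface. In the non-K\"ahler case, $S$ is diffeomorphic to a Hopf surface or a Kodaira surface.
\end{enumerate}}

\medskip

The assumption on class VII is the proviso under which the theorem is stated in \cite{PP2}. As in \cite{PP3}, it plays no role in the equivalence of (2), (3) and (4). Recent preprints \cite{O,Li} assert that it always holds; we do not use them.

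Section 2 shows that ${\bf h}(S)=0$. Here we follow \cite{PP2} and quote the same results from the earlier paper \cite{PP1}, and we claim no novelty. The new arguments are in Section 3, which proves Theorems A, B and C using only Ma\~n\'e's formula, Dinaburg's theorem and textbook topology. Sections 4, 5 and 6 deduce Theorem D from Theorem B and the classification of surfaces.

\section{Complex surfaces and ${\mathcal T}$-structures}

\subsection{The classification}

Every compact complex surface is obtained from a minimal one by blow-ups. A blow-up is a connected sum with $\overline{\C P^2}$. It preserves $\kappa$ and $\pi_1$, raises $\chi$ by one and lowers $c_1^2$ by one. A minimal surface with $\kappa\leq 1$ appears in the following table, and it has $c_1^2=0$ if $\kappa$ is $0$ or $1$ \cite[Chapter VI]{BHPV}.

\begin{center}
\begin{tabular}{clc}
\hline
$\kappa$ & surface & $\chi$\\
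\hline
$-\infty$ & $\C P^2$ & $3$\\
$-\infty$ & ruled over a curve $C$ & $2\chi(C)$\\
$-\infty$ & class VII ($b_1=1$) & $b_2$\\
$0$ & K3, Enriques & $24$, $12$\\
$0$ & torus, hyperelliptic, Kodaira & $0$\\
$1$ & properly elliptic & $\geq 0$\\
\hline
\end{tabular}
\end{center}

\medskip

Those with $\kappa=0$ are diffeomorphic to elliptic surfaces. A surface with a global spherical shell is diffeomorphic to $(S^1\times S^3)\# b_2\overline{\C P^2}$ \cite{K2}. By Bogomolov's theorem, a surface of class VII with $b_2=0$ is a Hopf surface or an Inoue surface; see \cite{T}. We will use the following descriptions of these two families.

A Hopf surface is diffeomorphic to the mapping torus of an isometry of $S^3/H$, where $H\subset U(2)$ is a finite group acting freely and the isometry is induced by a unitary matrix normalizing $H$ \cite{K1}.

An Inoue surface \cite{I} is a quotient $(\Hy\times\C)/G$, where $\Hy$ is the upper half plane. The group $G$ is generated by an element $\gamma_0$ and a normal subgroup $G'=\langle\gamma_1,\gamma_2,\gamma_3\rangle$. For some $\alpha>1$, one of the following holds:
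\begin{enumerate}
\item[(i)] $\gamma_0(w,z)=(\alpha w,\beta z)$, and $G'$ is a lattice in the group $\re\times\C$ of translations;
\item[(ii)] $\gamma_0(w,z)=(\alpha w,\pm z+t)$, $\gamma_i(w,z)=(w+a_i,z+b_iw+c_i)$ for $i=1,2$ with $(a_1,a_2)\in\re^2-\{0\}$, and $\gamma_3$ is a non-zero real translation of $z$.
\end{enumerate}

\subsection{Vanishing of the minimal entropy}

A {\it ${\mathcal T}$-structure} on a closed manifold consists of finitely many open sets which cover it, each with a non-trivial torus action, such that on every overlap the actions preserve the overlap and commute. A non-trivial circle action is an example.

\begin{Theorem}[{\cite[Theorem A and Section 5]{PP1}}]\label{tstr}
A closed manifold with a ${\mathcal T}$-structure has zero minimal entropy. The class of such manifolds contains the compact elliptic surfaces, and in dimensions $\geq 3$ it is closed under connected sums.
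\end{Theorem}

\begin{Proposition}\label{vanish}
If $S$ is as in Theorem D, then ${\bf h}(S)=0$.
\end{Proposition}

\begin{proof}
We show that $S$ has a ${\mathcal T}$-structure. The circle acts on $\C P^2$ and on $S^1\times S^3$, so Theorem \ref{tstr} and the classification leave only ruled, Hopf and Inoue surfaces. The structure group of an oriented $S^2$-bundle over a closed oriented real surface reduces to $SO(2)$, so a circle rotates the fibres of a ruled surface. The unit scalar matrices act on the mapping torus describing a Hopf surface.

For an Inoue surface, let the torus $(\re\times\C)/G'$ in case (i), or the circle of real translations of $z$ modulo $\gamma_3$ in case (ii), act on the infinite cyclic covering $(\Hy\times\C)/G'$. The action preserves ${\rm Im}\,w$ and is normalized by $\gamma_0$. Now $\log{\rm Im}\,w$ maps the surface onto the circle $\re/(\log\alpha)\Z$, which we cover by two arcs. The torus acts on the preimage of each arc. On each component of the overlap the two actions differ by an automorphism of the torus, so they commute.
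\end{proof}

\section{An obstruction to zero entropy}

Let $(M,g)$ be a closed Riemannian manifold, and write $n_T(x,y)$ for the number of geodesics from $x$ to $y$ of length at most $T$. We use three standard facts. The first is Ma\~n\'e's formula \cite{Ma}:
\begin{equation}\label{mane}
\h=\lim_{T\to\infty}\frac1T\log\int_{M\times M}n_T(x,y)\,dx\,dy.
\end{equation}
The second is Dinaburg's theorem \cite{D} that $\h>0$ if $\pi_1(M)$ has exponential growth. The third comes from Morse theory \cite[Theorem 16.3]{Mi}. Given two non-conjugate points of a complete manifold, the space of piecewise smooth paths between them, defined on $[0,1]$ and with $\int|\dot\gamma|^2\leq T^2$, has the homotopy type of a complex with one cell for each connecting geodesic of length at most $T$.

\medskip

\noindent {\it Proof of Theorem A.}
The sets $A_i$ are non-empty, closed and disjoint, so they do not cover the connected space $\M$. Choose a point $x_0$ outside them. After a homotopy, each $f_i$ is smooth and sends the north pole of $S^q$ to $x_0$.

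Define $\sigma:S^{q-1}\times[0,1]\to S^q$ by letting $\sigma(s,\cdot)$ run at constant speed from the north pole to the south pole along the meridian through $s$, and back along one fixed meridian. Relative to the boundary and the north pole, $\sigma$ has degree $\pm1$.

Let $W_k$ be the set of words $w=(w_1,\dots,w_k)$ in the letters $1,2,3$ with $w_j\neq w_{j+1}$ for all $j$. It has $3\cdot2^{k-1}$ elements. Let $\Omega_k$ be the space of continuous loops $[0,k]\to\M$ based at $x_0$, and let $P=(S^{q-1})^k$. For $w\in W_k$ define $F_w:P\to\Omega_k$ by
\[F_w(s_1,\dots,s_k)(t)=f_{w_j}\big(\sigma(s_j,t-j+1)\big),\qquad j-1\leq t\leq j.\]
We postpone the proof of the next lemma for a moment.

\begin{Lemma}\label{indep}
The classes $(F_w)_*[P]$, $w\in W_k$, are linearly independent in $H_{(q-1)k}(\Omega_k;\F)$.
\end{Lemma}

Lift $g$ to $\M$. Let $L$ bound both the diameter of $M$ and the speed of all the loops $f_i\circ\sigma(s,\cdot)$, and put $T=L(k+2)$. Take non-conjugate points $x,y\in M$ and lifts $\tilde x,\tilde y$ within distance $L$ of $x_0$. Precede each loop by a fixed minimizing segment from $\tilde x$ to $x_0$, follow it by one from $x_0$ to $\tilde y$, each run in unit time, and rescale the parameter to $[0,1]$. This is a homotopy equivalence from $\Omega_k$ to the space of paths from $\tilde x$ to $\tilde y$. It turns each $F_w$ into a family of piecewise smooth paths of speed at most $T$.

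By the lemma these cycles are independent in the whole path space, and hence in the space of paths with $\int|\dot\gamma|^2\leq T^2$. Morse theory gives at least $2^k$ geodesics from $\tilde x$ to $\tilde y$ of length at most $T$, and so
\[n_{L(k+2)}(x,y)\geq 2^k.\]
By Sard's theorem almost every pair $(x,y)$ is non-conjugate. Thus (\ref{mane}) yields $\h\geq(\log 2)/L$.
\qed

\medskip

\noindent {\it Proof of Lemma \ref{indep}.}
For $v\in W_k$ put $A_v=A_{v_1}\times\dots\times A_{v_k}$ and form the cross product
\[u_v=u_{v_1}\times\dots\times u_{v_k}\in H^{qk}(\M^k,\M^k-A_v).\]
Let $\Delta=\{0\leq t_1\leq\dots\leq t_k\leq k\}$ and consider the evaluation map
\[e:\Omega_k\times\Delta\to\M^k,\qquad e(\gamma,t)=(\gamma(t_1),\dots,\gamma(t_k)).\]
No $A_i$ contains $x_0$, and $A_{v_j}$ is disjoint from $A_{v_{j+1}}$. Therefore
\begin{equation}\label{miss}
e(\gamma,t)\notin A_v\quad\mbox{if, for some $j$, $\gamma(t_j)=x_0$ or $t_j=t_{j+1}$.}
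\end{equation}
In particular $e(\Omega_k\times\partial\Delta)$ misses $A_v$, so
\[I_v(c)=\langle e^*u_v,\,c\times[\Delta,\partial\Delta]\rangle\]
is a well defined linear form on $H_{(q-1)k}(\Omega_k)$. It suffices to show that
\begin{equation}\label{dual}
I_v\big((F_w)_*[P]\big)=\pm\delta_{vw}.
\end{equation}

Write $e_w(s,t)=e(F_w(s),t)$. Cut $\Delta$ into the convex polytopes
\[Q_m=\{t\in\Delta:\ m_j-1\leq t_j\leq m_j\mbox{ for all }j\},\]
indexed by the integer sequences $1\leq m_1\leq\dots\leq m_k\leq k$. On $\partial Q_m$ either some $t_j$ is an integer or some $t_j$ equals $t_{j+1}$. The loops $F_w(s)$ are at $x_0$ at integer times, so by (\ref{miss}) the set $e_w(P\times\partial Q_m)$ misses $A_v$. Each piece is thus a relative cycle by itself, and
\[I_v\big((F_w)_*[P]\big)=\sum_m\langle e_w^*u_v,\,[P]\times[Q_m,\partial Q_m]\rangle.\]

Suppose the sequence $m$ omits a value $l\in\{1,\dots,k\}$. Then on $P\times Q_m$ the map $e_w$ does not depend on $s_l$. It factors through $(S^{q-1})^{k-1}\times(Q_m,\partial Q_m)$, which has dimension less than $qk$ because $q\geq 2$. The term of $m$ therefore vanishes.

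The only other sequence is $m=(1,2,\dots,k)$. For it $Q_m$ is a unit cube and, up to the order of the variables, $e_w$ is the product of the maps $f_{w_j}\circ\sigma$. Its term is $\pm\prod_j\langle u_{v_j},f_{w_j}\rangle=\pm\delta_{vw}$. This proves (\ref{dual}).
\qed

\subsection{Four-manifolds}

In dimension four the three sets will be disjoint surfaces when $\M$ is compact, and three translates of one compact set when it is not.

\medskip

\noindent {\it Proof of Theorem B.}
We use rational coefficients. By the Hurewicz theorem every integral class in $H_2(\M)$ is represented by a map of $S^2$.

\smallskip

(1) Suppose that $\pi_1(M)$ is finite and $b_2(\M)\geq 3$. Diagonalize the intersection form of $\M$ over $\Q$ and clear denominators. This gives integral classes $a_1,a_2,a_3$ with $a_i\cdot a_i\neq0$ and $a_i\cdot a_j=0$ for $i\neq j$. Represent them by closed, connected, oriented, embedded surfaces $A_1,A_2,A_3$ in general position.

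The usual tubing makes these surfaces disjoint. If $A_i$ meets $A_j$, there are two intersection points of opposite sign. Join them by an arc in $A_i$ which otherwise avoids the other two surfaces. Remove from $A_j$ small discs around the two points, and insert the normal circle bundle of $A_i$ over the arc. The new $A_j$ is connected, represents $a_j$, and the total number of intersection points has dropped by two.

Once the surfaces are disjoint, let $u_i\in H^2(\M,\M-A_i)$ be the Thom class of $A_i$ divided by $a_i\cdot a_i$, and let $f_j:S^2\to\M$ represent $a_j$. Then $\langle u_i,f_j\rangle=\delta_{ij}$, and Theorem A gives a contradiction.

\smallskip

(2) Suppose that $\Gamma=\pi_1(M)$ is infinite and $\chi(M)\geq1$. By Dinaburg's theorem $\Gamma$ has subexponential growth. We look for a class of degree two with compact support which is non-zero on a sphere. The count that produces it is an elementary case of the F\o lner set argument of \cite{E}.

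Triangulate $M$ and lift the triangulation. Choose one lift of each simplex of $M$, and a finite connected subcomplex $D\subset\M$ containing these lifts. The elements $\gamma$ with $\gamma D\cap D\neq\emptyset$ form a finite generating set of $\Gamma$. Let $B_r$ be the ball of radius $r$ in the corresponding word metric, and set
\[X=B_rD,\qquad Y=(\Gamma-B_r)D,\qquad Z=X\cap Y.\]
Then $X$ is finite and connected, $\M=X\cup Y$, and $Z\subset(B_{r+1}-B_r)D$. Writing $|\cdot|$ also for the number of simplices of a complex, we have
\[b_2(Z)\leq|Z|\leq|D|\,(|B_{r+1}|-|B_r|).\]
Each simplex of $\M$ is a translate of a chosen lift in exactly one way. The translates by $B_r$ lie in $X$ and contribute $|B_r|\chi(M)$ to $\chi(X)$. All other simplices of $X$ lie in $Z$. Hence $\chi(X)\geq|B_r|-|Z|$. Also $b_4(X)=0$, since $\M$ is a connected non-compact $4$-manifold, and so $\chi(X)\leq1+b_2(X)$. Together these give
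\[b_2(X)-b_2(Z)\geq|B_r|-1-2|D|\,(|B_{r+1}|-|B_r|).\]
Now $|B_r|\to\infty$, while $\liminf|B_{r+1}|/|B_r|=1$ by subexponential growth. So we can fix $r$ with $b_2(X)>b_2(Z)$.

Some non-zero class in $H^2(X)$ then restricts to zero on $Z$, and therefore comes from $H^2(X,Z)\cong H^2(\M,Y)$. As $\M-X\subset Y$, we obtain a class $u\in H^2(\M,\M-X)$ whose image in $H^2(\M)$ is not zero. After scaling $u$, there is a map $f:S^2\to\M$ with $\langle u,f\rangle=1$.

The infinite group $\Gamma$ acts properly, so the compact set $X\cup f(S^2)$ has three pairwise disjoint translates. The corresponding translates of $X$, $u$ and $f$ satisfy the hypotheses of Theorem A, which is again a contradiction.
\qed

\subsection{Connected sums}

Here the three sets are copies of a summand.

\medskip

\noindent {\it Proof of Theorem C.}
Let $M=X_1\#X_2$. If $\pi_1(X_2)\neq 1$, then $\pi_1(M)=\pi_1(X_1)*\pi_1(X_2)$ contains a free group of rank two and Dinaburg's theorem applies. So let $X_2$ be simply connected. Since it is not a homotopy sphere, the least $q>0$ with $H_q(X_2;\Z)\neq0$ satisfies $2\leq q<n$. This group maps onto $\F=\Z/p$ for some prime $p$. By the Hurewicz theorem there are $u\in H^q(X_2;\F)$ and a smooth map $f:S^q\to X_2$ with $\langle u,f\rangle=1$.

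Let $A$ be $X_2$ minus the open ball used to form the connected sum. As $q<n$, we may assume that $f$ takes values in $A$. Since $A$ is simply connected, its preimage in $\M$ contains three disjoint copies $A_1,A_2,A_3$ of it. Let $f_i$ be the lift of $f$ to $A_i$. Let $u_i\in H^q(\M,\M-A_i;\F)$ be the pull-back of $u$ under the collapsing map $\M\to A_i/\partial A_i\simeq X_2$. Then $\langle u_i,f_j\rangle=\delta_{ij}$ and Theorem A applies.
\qed

\section{Geometries with zero entropy}

The two propositions of this section are contained in \cite{PP2}. We recall the first, and we deduce the second directly from (\ref{mane}).

\begin{Proposition}\label{geom}
In Theorem D, condition {\rm (4)} implies condition {\rm (3)}.
\end{Proposition}

\begin{proof}
The claim is clear for $\C P^2$, and tori and hyperelliptic surfaces are flat. Over a closed oriented real surface there are two oriented $S^2$-bundles, distinguished by $w_2$. Over $S^2$ they are $S^2\times S^2$ and $\C P^2\#\overline{\C P^2}$. Over the torus they are the product and the flat bundle whose holonomy is generated by half-turns about two perpendicular axes. (The lifts of these half-turns to $SU(2)$ anticommute, so $w_2\neq 0$.) Both are modelled on $S^2\times\Eu^2$.

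The mapping torus of an isometry of $S^3/H$ is modelled on $S^3\times\Eu^1$, which covers Hopf surfaces. Kodaira surfaces, primary or secondary, are modelled on $\Nil^3\times\Eu^1$ by a theorem of C. T. C. Wall \cite[Theorem 7.4]{W}.
\end{proof}

\begin{Proposition}\label{zero}
In Theorem D, condition {\rm (3)} implies condition {\rm (2)}.
\end{Proposition}

\begin{proof}
By the area formula,
\[\int_S n_T(x,y)\,dy=\int_{|v|\leq T}|\det d_v\exp_x|\,dv.\]
In view of (\ref{mane}), it is enough to bound $|\det d_v\exp_x|$ by a polynomial in $|v|$ which does not depend on $x$.

All the models except $\Nil^3\times\Eu^1$ are symmetric spaces of non-negative curvature. In a parallel frame their Jacobi equation is $J''+RJ=0$ with $R$ constant and $R\geq0$, and hence $\|d_v\exp_x\|\leq1$. This inequality passes to the base of a Riemannian submersion, whose geodesics are the projections of the horizontal ones. It therefore also holds on $\C P^2\#\overline{\C P^2}=(S^3\times S^2)/S^1$, where the circle acts on $S^3$ by the Hopf action and on $S^2$ by rotations.

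The remaining model is $\re^4$ with the metric $dx^2+dy^2+(dz-x\,dy)^2+ds^2$. Along a geodesic, $c=\dot z-x\dot y$ and $\dot s$ are constant, $\ddot x=-c\dot y$ and $\ddot y=c\dot x$. The geodesic leaving the origin with velocity $v=(a,b,c,h)$ is thus
\[x+iy=(a+ib)\int_0^te^{ic\tau}\,d\tau,\qquad z=ct+\int_0^tx\dot y\,d\tau,\qquad s=ht.\]
At $t=1$ the first derivatives of these functions with respect to $v$ are polynomially bounded in $|v|$. The volume form is $dx\,dy\,dz\,ds$, so the required bound holds at the origin, and by homogeneity at every point.
\end{proof}

\section{Surfaces with non-positive Euler number}

Theorem B reduces the case of an infinite fundamental group to the following consequence of the classification.

\begin{Proposition}\label{euler}
Let $S$ be a compact complex surface with $\kappa\leq1$ and $\chi(S)\leq0$, whose fundamental group has subexponential growth. Then $S$ is a ruled surface of genus $1$, a complex torus, a hyperelliptic surface, a Hopf surface or a Kodaira surface.
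\end{Proposition}

\begin{proof}
The minimal model of $S$ is not ruled over a curve of genus $\geq2$, because the fundamental group of such a curve grows exponentially. All other entries of the table in Section 2 have $\chi\geq0$, and blowing up raises $\chi$. Hence $S$ is minimal and $\chi(S)=0$. It remains to exclude two families.

Let $S$ be an Inoue surface. Its fundamental group acts on the coordinate $w$ through a group containing $w\mapsto\alpha w$ and a translation $w\mapsto w+a$ with $a\neq0$. Choose $l$ with $\alpha^l\geq2$. The $2^k$ words of length $k$ in the maps $w\mapsto\alpha^lw$ and $w\mapsto\alpha^lw+a$ have different constant terms. So $\pi_1(S)$ grows exponentially.

Let $S\to C$ be properly elliptic. Since $\chi(S)=0$, every fibre is a smooth elliptic curve or a multiple of one, and Noether's formula gives $\chi({\mathcal O}_S)=0$. Let $m_1,\dots,m_l$ be the multiplicities of the multiple fibres. By the canonical bundle formula \cite[Section V.12]{BHPV}, the condition $\kappa=1$ reads
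\[\chi(C)-\sum_i(1-1/m_i)<0.\]
Thus $C$, with cone points of orders $m_i$, is a hyperbolic orbifold. Its orbifold fundamental group is a cocompact Fuchsian group, which grows exponentially. Away from the multiple fibres $S$ is a bundle with connected fibres over the punctured curve, and a meridian of the $i$-th multiple fibre projects to the $m_i$-th power of a loop around the $i$-th puncture. It follows that $\pi_1(S)$ maps onto the Fuchsian group, so it too grows exponentially.
\end{proof}

\section{The minimal entropy problem for complex surfaces}

\noindent {\it Proof of Theorem D.}
Proposition \ref{vanish} gives ${\bf h}(S)=0$. The condition $\h=0$ is unaffected by scaling $g$, so (1) and (2) are equivalent. By Propositions \ref{geom} and \ref{zero}, (4) implies (3) and (3) implies (2).

Assume (2). We show that $S$ is itself one of the surfaces named in (4). This will prove (4), since all of them have $\kappa=-\infty$ or $0$, those in the first list are K\"ahler, and those in the second have odd $b_1$ and are not.

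If $\pi_1(S)$ is infinite, then $\chi(S)\leq0$ by Theorem B, and $\pi_1(S)$ has subexponential growth by Dinaburg's theorem. Proposition \ref{euler} gives the claim.

If $\pi_1(S)$ is finite, then $b_1(S)=0$, and Theorem B gives $b_2(S)\leq b_2(\widetilde S)\leq2$. A surface with even $b_1$ has $b^+=2p_g+1\geq1$ \cite[Section IV.2]{BHPV}. The signature $\tau$ of $S$ is therefore non-negative, and
\[c_1^2=2\chi+3\tau>0.\]
Surfaces with $\kappa=0$ or $1$ have $c_1^2\leq0$, so $\kappa=-\infty$. Since $b_1=0$, the minimal model of $S$ is $\C P^2$ or a ruled surface of genus $0$. Since $b_2\leq2$, either $S$ is minimal or it is $\C P^2$ blown up once, which is again a ruled surface of genus $0$.
\qed

\end{document}
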